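\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\eps}{\varepsilon_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Finite-Sample Valid and Optimal Testing for Single-Population Ancestry in the Admixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the supervised Admixture Model, an individual has predominant single-population ancestry if one of its $K$ ancestry proportions exceeds a given threshold above one half. Dette, Heinzel, Lange and Pfaffelhuber proved that a constrained parametric bootstrap test for this property is consistent and has pointwise asymptotic level $\alpha$, provided that the allele frequencies are known and the admixture vector is an interior point.

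We construct a test that has level $\alpha$ for every number $M$ of markers, on the closed simplex, and for arbitrary allele frequencies. The frequencies may be unknown and observed only through $n\ge1$ reference individuals per population. If $F$ measures the differentiation of the populations, the test detects an excess over the threshold of order $\{1/(MF)+1/(MnF^2)\}^{1/2}$, and this order is minimax optimal. Under a boundedness condition, it attains the optimal local power for known frequencies as soon as $MF\to\infty$ and $nF\to\infty$. No valid test can do so uniformly if $nF$ stays bounded.

We also show that a new test is needed. For every $K\ge3$ the constrained bootstrap can exceed its level near the boundary, by an amount that tends to $1-\alpha$ as $K$ grows. With estimated frequencies, its type I error can tend to one when $n=o(\sqrt M)$.
\end{abstract}

\section{Introduction}

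In the Admixture Model \citep{pritchard2000}, each allele of an individual stems from population $k\in\{1,\dots,K\}$ with probability $q_k$, and its type is then drawn from the allele frequencies of that population. In the supervised setting, information on these frequencies comes from an external reference database. A basic question, in particular in forensic genetics, is whether $M$ typed markers show that $\max_kq_k$ exceeds a threshold $\eps\in(1/2,1)$.

\citet{dette2026} formulated this testing problem and proposed a constrained parametric bootstrap. By their Theorem 1, its rejection probability tends to $0$, $\alpha$ or $1$ according as $\max_kq_k$ is below, at or above the threshold. The theorem concerns a fixed interior admixture vector, known frequencies that are bounded away from zero, and a convergent, identifying sequence of markers. In applications, however, an individual often has no ancestry from some reference populations, the frequencies are estimated, and the populations may be closely related. The authors name a theory in which both the marker set and the database grow as an open direction.

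Several results address parts of these difficulties. \citet{heinzel2025} studies the maximum likelihood estimator, including its behaviour at the boundary. \citet{pfaffelhuber2022} prove a central limit theorem for the effect of a growing database at a fixed marker set. In general parametric models, the bootstrap can fail at the boundary \citep{andrews2000}, while one-step and efficient score statistics give uniform asymptotic validity there \citep{ketz2018,shedden2026}. The latter results assume a parameter of fixed dimension, whereas here every marker brings new unknown frequencies, as in the problem of \citet{neyman1948}. For i.i.d.\ data from a mixture of two sampled distributions, \citet{gerber2023} test whether the mixing weight is zero, and they find a trade-off between test and reference sample sizes that resembles ours. None of these papers gives a test of the predominance hypothesis with finite-sample level.

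We give such a test. Let $n$ be the number of reference individuals per population, with $n=\infty$ for known frequencies, and let $F$ be the differentiation defined in \eqref{eq:F}. Theorem~\ref{th:main} shows that the test
\begin{itemize}
\item has level $\alpha$ for all $M$, $n$, allele frequencies and null admixture vectors;
\item has high power once $\max_kq_k-\eps$ is a large multiple of $\{1/(MF)+1/(MnF^2)\}^{1/2}$;
\item has the local power of the efficient test for known frequencies if $\min(M,n)F\to\infty$ and a boundedness condition holds.
\end{itemize}
In particular, it satisfies all conclusions of the theorem of \citet{dette2026} under weaker assumptions. For fixed differentiation, one reference individual per population suffices for the rate $M^{-1/2}$, and an arbitrarily slowly growing database suffices for efficiency. Theorem~\ref{th:lower} shows that the rate, the local power and the condition $nF\to\infty$ are optimal. Theorem~\ref{th:boot} shows that the constrained bootstrap does not share these guarantees.

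The main device is that reference alleles, each used at most once, yield exact draws from the model at any hypothesized admixture vector, although the frequencies are unknown. Simulating genotypes from reference samples is familiar from assignment tests \citep{paetkau2004}; here it leads to a permutation test \citep[see][]{hemerik2018}. The other ingredients are classical. We use the efficient score of \citet{neyman1959} with Le Cam's discretization device, and we maximize $p$-values over a confidence set as in \citet{berger1994}. That set is of the split-sample Anderson--Rubin type \citep{anderson1949,dufour2001}.

Section~\ref{sec:model} describes the model. Section~\ref{sec:test} contains the test and the main theorem. Section~\ref{sec:eval} proves the lower bounds and examines the bootstrap, and Section~\ref{sec:disc} lists what remains open.

\section{The Admixture Model}\label{sec:model}

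We fix the number $K\ge2$ of populations and the number $I\ge2$ of alleles per marker. Let $\mathbb S^K$ be the closed simplex of probability vectors in $\mathbb R^K$. Allele $i$ has frequency $p_{kim}\ge0$ at marker $m$ in population $k$, where $\sum_ip_{kim}=1$. Since zeros are allowed, markers with fewer alleles are included. We write
\[
p_{im}=(p_{kim})_{k=1,\dots,K},\qquad \pi_{im}(q)=\langle q,p_{im}\rangle .
\]
Sums without an index run over all pairs $(i,m)$, and $0/0=0$.

\begin{definition}[Admixture Model with a reference database]
Let $M\ge1$, $n\in\{1,2,\dots,\infty\}$ and $q_0\in\mathbb S^K$. The allele counts of the donor at marker $m$ are
\[
X_m=(X_{im})_i\sim\operatorname{Multi}\big(2,(\pi_{im}(q_0))_i\big),\qquad m=1,\dots,M.
\]
If $n<\infty$, then $p$ is unknown, and for each $k$ and $m$ we observe $n$ reference genotypes with law $\operatorname{Multi}(2,(p_{kim})_i)$. All genotypes are independent. If $n=\infty$, then $p$ is known.
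\end{definition}

Let $\Pi$ be the orthogonal projection onto $\mathbb T=\{h\in\mathbb R^K:\sum_kh_k=0\}$, and put $D_{im}=\Pi p_{im}$ and $a_k=\Pi e_k$, where $e_k$ is the $k$-th unit vector. Then $\sum_iD_{im}=0$. For $h\in\mathbb T$ we have $\langle h,D_{im}\rangle=\langle h,p_{im}\rangle$ and $\langle h,a_k\rangle=h_k$. The matrices
\[
G=\sum D_{im}D_{im}^T,\qquad J(u)=2\sum\frac{D_{im}D_{im}^T}{\langle u,p_{im}\rangle}
\]
are regarded as operators on $\mathbb T$, and $J(q)$ is the Fisher information for known frequencies. We write $\|h\|_G^2=h^TGh$ and denote Moore--Penrose inverses by a superscript $+$. Define
\begin{equation}\label{eq:F}
F=\frac{\lambda_{\min}(G)}M,\qquad \rho^2=\frac1{MF}\Big(1+\frac1{nF}\Big),\qquad N=\min(M,n)F,
\end{equation}
with $\rho=\infty$ if $F=0$. For $K=I=2$, the number $F$ is the mean squared difference between the allele frequencies of the two populations. In general $F\le2$, because $\operatorname{tr}G\le KM$.

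Only the statements on local power use the following condition.
\begin{itemize}
\item[$(B)$] For a fixed $\Lambda<\infty$ and all $k,i,m$, we have $p_{kim}\le\Lambda\,\pi_{im}(q_0)$.
\end{itemize}

\begin{remark}[Comparison of assumptions]\label{rem:ass}
The assumptions of \citet{dette2026} are as follows. By $(A1)$, the parameter space is $\Theta=\{q\in\mathbb S^K:\min_kq_k\ge\varepsilon_q\}$ with $\varepsilon_q>0$. By $(A2)$, all frequencies are at least $\varepsilon_p>0$. By $(A3)$, the empirical distribution of the matrices $(p_{kim})_{k,i}$, $m\le M$, converges weakly, so that $G/M$ converges. Their identifiability condition $(A4)$ says that this limit is positive definite. In addition, $q_0$ must be an interior point of $\Theta$.

Either one of $(A1)$ and $(A2)$ implies $(B)$, and $(A3)$--$(A4)$ imply that $F$ has a positive limit.
\end{remark}

\section{Testing Single-Population Ancestry}\label{sec:test}

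We state the hypotheses in Section~\ref{sec:hyp}, define the test in Section~\ref{sec:algo}, and analyse it in Section~\ref{sec:theory}.

\subsection{The Hypothesis Test}\label{sec:hyp}

Fix $\eps\in(1/2,1)$ and $\alpha\in(0,1/2)$. Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha)$. Put $d_\infty(q)=\max_kq_k$, and let $k(q)$ be the smallest index attaining the maximum. We test
\begin{equation}\label{eq:hyp}
H_0:d_\infty(q_0)\le\eps\quad\text{vs.}\quad H_1:d_\infty(q_0)>\eps,
\end{equation}
and write $\mathcal H_0=\{q\in\mathbb S^K:d_\infty(q)\le\eps\}$. Power will be expressed through
\[
\delta=d_\infty(q_0)-\eps,\qquad \sigma^2=\sigma^2(q_0)=a_{k(q_0)}^TJ(q_0)^{-1}a_{k(q_0)} .
\]
Thus $\sigma^2$ is the Cram\'er--Rao bound for the leading component when $p$ is known. It is well defined if $(B)$ holds and $F>0$. Since $J(q_0)\succeq2G$, we then have $\sigma^2\le1/(2MF)$.

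\subsection{The Algorithm}\label{sec:algo}

One half of the reference alleles determines the test statistic. The other half calibrates it.

\begin{algo}[Reference Resampling Test for Single-Population Ancestry]\label{alg}\leavevmode
\begin{enumerate}
\item Split each reference genotype uniformly at random into a \emph{training allele} and a \emph{spare allele}. Let $\hat p$ and $\tilde p$ be the relative frequencies among the training and the spare alleles. For $n=\infty$, put $\hat p=\tilde p=p$. Compute $\hat D_{im},\hat G,\hat J,\hat N$ with $\hat p$ in place of $p$, and set
\[
L=2+\lfloor\log(1+\hat N)\rfloor,\qquad\gamma=\frac\alpha L,\qquad c=\Big(1+\frac2n\Big)\Big(2K+4\log\frac1\gamma\Big).
\]
\item Form the confidence set
\[
\mathcal C=\{q\in\mathbb S^K:S(q)^T\hat G^+S(q)\le c\},\qquad S(q)=\sum\hat D_{im}\big(X_{im}-2\langle q,\tilde p_{im}\rangle\big).
\]
\item For $q\in\mathbb S^K$, let $u(q)$ have the coordinates $(\lfloor Lq_k\rfloor+1)/L$, and define
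\[
T_q(x)=a_{k(q)}^T\hat J(u(q))^+\sum\frac{x_{im}\hat D_{im}}{\langle u(q),\hat p_{im}\rangle}.
\]
\item Draw independent uniform variables $U_{mj}\in(0,1]$ for $m\le M$ and $j\le n$. Given $q$, the $j$-th \emph{artificial allele} at marker $m$ is the $j$-th spare allele of the population $k$ with
\[
q_1+\dots+q_{k-1}<U_{mj}\le q_1+\dots+q_k .
\]
At each marker, pool the $n$ artificial alleles with the two alleles of the donor. Generate $X^*$ by drawing two alleles without replacement from each pool, independently over markers. For $n=\infty$, generate $X^*$ from the model with parameter $q$ instead. With $\Pro_q^*$ denoting the conditional law of $X^*$, put
\[
\pv(q)=\Pro_q^*\big(T_q(X^*)\ge T_q(X)\big).
\]
\item Reject $H_0$ if $\pv(q)\le\alpha-\gamma$ for all $q\in\mathcal H_0\cap\mathcal C$. In particular, reject if this set is empty.
\end{enumerate}
\end{algo}

\begin{remark}[Computation]
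The set $\mathcal C$ is convex, because $S$ is affine. For finite $n$, the function $\pv$ is constant on each of finitely many polyhedral cells, whose number is polynomial in $Mn$ for fixed $K$. One may replace $\pv(q)$ by the Monte Carlo value $(1+\#\{b\le B:T_q(X^{*b})\ge T_q(X)\})/(B+1)$. The proof of the level in Theorem~\ref{th:main}(a) covers this version for every $B$.
\end{remark}

\subsection{Theoretical Results}\label{sec:theory}

Limits and the symbols $O_\Pro$, $o_\Pro$ refer to an arbitrary sequence of configurations $(M,n,p,q_0)$, with $K,I,\eps,\alpha$ fixed. The asymptotic statements are therefore uniform. The main theorem rests on three lemmas. The first one describes the confidence set.

\begin{lemma}\label{lem:conf}
Along every sequence of configurations, the following holds.
\begin{itemize}
\item[(a)] $\Pro(q_0\notin\mathcal C\mid\hat p)\le\gamma$ and $\|(\hat G^+)^{1/2}S(q_0)\|=O_\Pro(1)$.
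\item[(b)] $\hat N^{1/2}=N^{1/2}+O_\Pro(1)$.
\item[(c)] There is $R=O_\Pro(1)$ such that, for all $q\in\mathcal C$ and $h=q_0-q$,
\begin{equation}\label{eq:loc}
\|h\|_G^2\le R\sqrt c\,\big(\|h\|_G+\|h\|\sqrt{M/n}\big),\qquad\text{and hence}\qquad\|h\|\le R\sqrt{2c}\,\rho .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Randomly ordering a multinomial genotype gives two independent alleles. So, given $\hat p$, the donor's alleles and the spare alleles are independent and have their original laws. For $v\in\mathbb T$, the variable $\langle v,S(q_0)\rangle$ is centred and is a sum of independent terms, one for each of these alleles. An allele of type $i$ at marker $m$ contributes $\langle v,\hat D_{im}\rangle$ times a coefficient, which is $1$ for the donor and $-2q_{0k}/n$ for population $k$. At each marker the squared coefficients sum to at most $2+4/n$, and the squared range of $i\mapsto\langle v,\hat D_{im}\rangle$ is at most $2\sum_i\langle v,\hat D_{im}\rangle^2$. Hoeffding's lemma gives
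\[
\E\big[e^{\langle v,S(q_0)\rangle}\mid\hat p\big]\le\exp\big\{\tfrac12(1+2/n)\,v^T\hat Gv\big\}.
\]
Thus $\xi=(1+2/n)^{-1/2}(\hat G^+)^{1/2}S(q_0)$ satisfies $\E[e^{\langle v,\xi\rangle}\mid\hat p]\le e^{\|v\|^2/2}$. Integrating over $v\sim\mathcal N(0,\frac12\mathrm{Id})$ on $\mathbb T$ yields $\E[e^{\|\xi\|^2/4}\mid\hat p]\le2^{(K-1)/2}\le e^{K/2}$. Both claims follow from Markov's inequality.

(b) Put $\hat e=\hat p-p$ and $\tilde e=\tilde p-p$. We have
\begin{equation}\label{eq:Ghat}
\big|\,\|h\|_{\hat G}-\|h\|_G\big|\le\|h\|\Big(\sum\|\hat e_{im}\|^2\Big)^{1/2},\qquad\E\sum\|\hat e_{im}\|^2\le\frac{KM}n .
\end{equation}
Minimizing over unit vectors $h\in\mathbb T$ gives $\E(\hat N^{1/2}-N^{1/2})^2\le K\min(M,n)/n\le K$.

(c) Both $S(q)$ and $S(q_0)$ lie in the range of $\hat G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
2\sum\langle h,\hat p_{im}\rangle\langle h,\tilde p_{im}\rangle=\langle h,S(q)-S(q_0)\rangle\le\|h\|_{\hat G}\big(\sqrt c+\sqrt3\,\|\xi\|\big).
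\end{equation}
The sum on the left equals
\[
\|h\|_G^2+h^T\Big(\sum D_{im}(\hat e_{im}+\tilde e_{im})^T\Big)h+h^T\Big(\sum\hat e_{im}\tilde e_{im}^T\Big)h .
\]
For nonrandom vectors $f_{im}$ and each $k$, we have $\E\|\sum f_{im}\tilde e_{kim}\|^2\le n^{-1}\sum p_{kim}\|f_{im}\|^2$. The same holds for $\hat e$, which is independent of $\tilde e$. In the Frobenius norm, this gives
\[
\E\Big\|(G^+)^{1/2}\sum D_{im}(\hat e_{im}+\tilde e_{im})^T\Big\|^2\le\frac{2K^2}n,\qquad\E\Big\|\sum\hat e_{im}\tilde e_{im}^T\Big\|^2\le\frac{K^2M}{n^2}.
\]
The two error terms are therefore $O_\Pro(1)\|h\|_G\|h\|$ and $O_\Pro(1)\|h\|^2\sqrt M/n$, uniformly in $h$. Insert this and \eqref{eq:Ghat} into \eqref{eq:CS}, and use $\|h\|\le\sqrt2$ and $c\ge1$. This proves the first inequality in \eqref{eq:loc}. The second follows by applying $\|h\|\le\|h\|_G/\sqrt{MF}$ twice.
\end{proof}

The second lemma controls the artificial alleles for all $q$ simultaneously. Let $W_{im}(q)$ be the relative frequency of type $i$ among the artificial alleles at marker $m$. For $n=\infty$, put $W_{im}(q)=\pi_{im}(q)$.

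\begin{lemma}\label{lem:max}
For all real numbers $f_{im}$,
\[
\E\sup_{q\in\mathbb S^K}\Big(\sum f_{im}\big(W_{im}(q)-\pi_{im}(q)\big)\Big)^2\le\frac{64K}n\sum_{k,i,m}p_{kim}f_{im}^2 .
\]
\end{lemma}

\begin{proof}
Let $n<\infty$. Put $Y_{kmj}=f_{im}$ if the $j$-th spare allele of population $k$ at marker $m$ has type $i$, and
\[
V_k(t)=\frac1n\sum_{m,j}\big(Y_{kmj}1\{U_{mj}\le t\}-t\,\E Y_{kmj}\big).
\]
The sum in the lemma equals $\sum_k\{V_k(q_1+\dots+q_k)-V_k(q_1+\dots+q_{k-1})\}$. Its square is at most $4K\sum_k\sup_tV_k(t)^2$. Symmetrization with independent signs $\zeta_{mj}$ \citep[Lemma 2.3.6]{vdvw} gives
\[
\E\sup_tV_k(t)^2\le\frac4{n^2}\,\E\sup_t\Big(\sum_{m,j}\zeta_{mj}Y_{kmj}1\{U_{mj}\le t\}\Big)^2 .
\]
Given $Y$ and $U$, the last sum is a martingale in $t$. By Doob's inequality, the right side is at most $16n^{-2}\sum_{m,j}\E Y_{kmj}^2=16n^{-1}\sum p_{kim}f_{im}^2$.
\end{proof}

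The third lemma describes the $p$-values near $q_0$. We abbreviate $k_0=k(q_0)$ and put
\[
\mathcal B=\big\{q\in\mathbb S^K:\ k(q)=k_0,\ \|q-q_0\|\le(MF)^{-1/2}\log N\big\}.
\]

\begin{lemma}\label{lem:pv}
Assume that $N\to\infty$.
\begin{itemize}
\item[(a)] If $t\to\infty$, then $\pv(q)=o_\Pro(1)$ uniformly over all $q\in\mathcal B$ with $q_{0k_0}-q_{k_0}\ge t(MF)^{-1/2}$.
\item[(b)] Under $(B)$, the variable $Z_0=\sigma^{-1}a_{k_0}^TJ(q_0)^{-1}\sum X_{im}D_{im}/\pi_{im}(q_0)$ converges in distribution to $\mathcal N(0,1)$, and
\[
\sup_{q\in\mathcal B}\Big|\pv(q)-\Phi\Big(-Z_0-\frac{q_{0k_0}-q_{k_0}}\sigma\Big)\Big|=o_\Pro(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conf}(b), with probability tending to one $L$ is one of three nonrandom integers of order $\log N$. The diameter of $\mathcal B$ is $o(1/\log N)$, so for each of these integers $u(q)$ takes at most $2^K$ values on $\mathcal B$. We may therefore treat $L$ and $u$ as nonrandom and consider only those $q\in\mathcal B$ that are rounded to $u$. All estimates below are uniform in these $q$.

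We discard the pairs $(i,m)$ with $p_{im}=0$, whose alleles never occur, and we often omit the index $(i,m)$. A quantity is called \emph{negligible} if it is $O_\Pro(N^{-1/2}\log^aN)$ for a fixed $a$. Note that $MF\ge N$, $nF\ge N$ and $n\ge N/2$.

\smallskip\noindent\emph{Step 1: the weights.}
Put $\mu_{im}=\langle u,p_{im}\rangle$ and $\|f\|_\mu^2=2\sum\mu_{im}\|f_{im}\|^2$. Since $u_k\ge\max(q_k,1/L)$ and $L\|q-q_0\|\to0$, we eventually have
\begin{equation}\label{eq:mu}
\sum_kp_{kim}\le L\mu_{im},\qquad\pi_{im}(q)\le\mu_{im},\qquad\pi_{im}(q_0)\le2\mu_{im}.
\end{equation}
Moreover, $\sum_i\mu_{im}=\sum_ku_k\le K$. Hence $J=J(u)$ and $\tau^2=a_{k_0}^TJ^{-1}a_{k_0}$ satisfy
\begin{equation}\label{eq:tau}
\tau^2\le\|J^{-1}\|\le K/(2MF).
\end{equation}
Let $b=(\hat p-p)/\mu$. By \eqref{eq:mu}, $\E\|b\|_\mu^2\le2LIM/n$, so
\begin{equation}\label{eq:b}
(MF)^{-1/2}\|b\|_\mu\quad\text{is negligible.}
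\end{equation}
The vectors $s=D/\mu$ and $\hat s=\hat D/\langle u,\hat p\rangle$ have norm at most $L$. With $\hat J=\hat J(u)$, they satisfy the identities
\[
\hat s-s=\Pi b-\hat s\,\langle u,b\rangle,\qquad J=2\sum\mu\,ss^T,\qquad\hat J=2\sum\mu\,\hat s\,(s+\Pi b)^T,
\]
also when some $\hat p_{im}$ vanish. By \eqref{eq:tau} and \eqref{eq:b}, the norms $\|J^{-1/2}\Pi b\|_\mu$ and $\|J^{-1/2}(\hat s-s)\|_\mu$ are negligible. As $\|J^{-1/2}s\|_\mu^2=K-1$, the Cauchy--Schwarz inequality shows that $J^{-1/2}\hat JJ^{-1/2}-\mathrm{Id}$ is negligible too. In particular, $\hat J$ is invertible with probability tending to one. On this event, define
\[
w=\tau^{-1}a_{k_0}^TJ^{-1}s,\qquad\hat w=\tau^{-1}a_{k_0}^T\hat J^{-1}\hat s,
\]
so that $T_q(x)=\tau\sum\hat w\,x$. Because $J^{-1/2}a_{k_0}/\tau$ is a unit vector, we obtain
\begin{equation}\label{eq:w}
\|w\|_\mu=1,\qquad\text{and}\quad\|\hat w-w\|_\mu\ \text{ and }\ \max_{i,m}|\hat w_{im}|\ \text{ are negligible.}
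\end{equation}

\smallskip\noindent\emph{Step 2: the resampling mean.}
The relative frequencies in the pools are $\bar\pi=(X+nW(q))/(n+2)$, read as $\pi(q)$ for $n=\infty$. Since $\E_q^*X^*=2\bar\pi$, we have $X-\E_q^*X^*=\frac n{n+2}(X-2W(q))$. With $h=q_0-q$,
\[
\sum\hat w\,(X-2W(q))=\sum\hat w\,(X-2\pi(q_0))+2\sum\hat w\,\langle h,p\rangle-2\sum\hat w\,(W(q)-\pi(q)).
\]
Put $Z=\sum w\,(X-2\pi(q_0))$. By \eqref{eq:mu}, $\E Z^2\le2$. Given $\hat p$, the first term differs from $Z$ by a centred variable with variance at most $2\|\hat w-w\|_\mu^2$. For the second term, the definition of $\hat J$ gives
\[
2\sum\hat w\,\langle h,\hat p\rangle=\tau^{-1}a_{k_0}^T\hat J^{-1}\hat Jh=h_{k_0}/\tau .
\]
Replacing $\langle h,\hat p\rangle$ by $\langle h,p\rangle$ changes this by at most $\|\hat w\|_\mu\|h\|\,\|b\|_\mu$, which is negligible by \eqref{eq:b}. The third term is negligible by \eqref{eq:mu} and Lemma~\ref{lem:max}, applied conditionally on $\hat p$. Hence
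\begin{equation}\label{eq:mean}
\frac{T_q(X)-\E_q^*T_q(X^*)}\tau=\frac n{n+2}\Big(Z+\frac{q_{0k_0}-q_{k_0}}\tau\Big)+o_\Pro(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the resampling variance.}
For an array $\nu$ of allele probabilities, let
\[
v(\nu,f)=2\sum\nu f^2-2\sum_m\Big(\sum_i\nu_{im}f_{im}\Big)^2 .
\]
Two draws without replacement from each pool give $\Var_q^*(T_q(X^*)/\tau)=\frac n{n+1}v(\bar\pi,\hat w)$. We claim that
\begin{equation}\label{eq:two}
\sum\big(\bar\pi-\pi(q)\big)\hat w^2=o_\Pro(1),\qquad\sum_m\Big(\sum_i\big(\bar\pi_{im}-\pi_{im}(q)\big)\hat w_{im}\Big)^2=o_\Pro(1).
\end{equation}
Write $\bar\pi-\pi(q)=\frac n{n+2}(W(q)-\pi(q))+\frac1{n+2}(X-2\pi(q))$. For the first part, apply Lemma~\ref{lem:max} to $\hat w^2$, and to the restriction of $\hat w$ to each single marker. The resulting bounds on the conditional second moment of the first expression and on the conditional mean of the second are $32KL\|\hat w^2\|_\mu^2/n$ and $32KL\|\hat w\|_\mu^2/n$. Both are $o_\Pro(1)$ by \eqref{eq:w}. For the second part, both expressions are bounded by $4n^{-1}\sum(X+2\mu)\hat w^2=O_\Pro(1/n)$. This proves \eqref{eq:two}.

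By \eqref{eq:mu}, the map $f\mapsto v(\pi(q),f)^{1/2}$ is a seminorm bounded by $\|f\|_\mu$. So \eqref{eq:w} and \eqref{eq:two} yield
\begin{equation}\label{eq:var}
\Var_q^*\big(T_q(X^*)/\tau\big)=v(\pi(q),w)+o_\Pro(1)\le1+o_\Pro(1).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
In (a), the right side of \eqref{eq:mean} tends to infinity in probability by \eqref{eq:tau}. The claim follows from \eqref{eq:var} and Chebyshev's inequality under $\Pro_q^*$.

Now assume $(B)$. Since $\|u-q_0\|\to0$ and $\|q-q_0\|\to0$, the ratios $\mu_{im}/\pi_{im}(q_0)$ and $\pi_{im}(q)/\mu_{im}$ tend to one uniformly. Together with $\sum_i\mu_{im}w_{im}=0$, this gives $v(\pi(q),w)\to1$. It also gives $J^{-1/2}J(q_0)J^{-1/2}\to\mathrm{Id}$. Hence $\tau/\sigma\to1$ and $\|w-w^0\|_\mu\to0$, where $w^0=\sigma^{-1}a_{k_0}^TJ(q_0)^{-1}D/\pi(q_0)$.

As $Z_0=\sum w^0(X-2\pi(q_0))$, it follows that $Z=Z_0+o_\Pro(1)$. The variable $Z_0$ is centred with variance one, and $\max|w^0|\le\Lambda\sqrt{K/(2MF)}\to0$. By Lindeberg's theorem it is asymptotically standard normal.

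Finally, under $\Pro_q^*$ the variable $T_q(X^*)/\tau$ is a sum of independent terms bounded by $2\max|\hat w|=o_\Pro(1)$, and its variance is $1+o_\Pro(1)$. The Berry--Esseen inequality and \eqref{eq:mean} prove (b).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Algorithm~\ref{alg} has the following properties for the hypotheses \eqref{eq:hyp}.
\begin{itemize}
\item[(a)] For all $M\ge1$, all $n\in\{1,2,\dots,\infty\}$, all allele frequencies and all $q_0\in\mathcal H_0$,
\[
\Pro(\textup{reject})\le\alpha .
\]
\item[(b)] For each $\beta>0$ there is $C=C(K,I,\eps,\alpha,\beta)$ such that, for all $M$, $n$, $p$ and $q_0\in\mathbb S^K$,
\[
d_\infty(q_0)-\eps\ge C\sqrt{\frac1{MF}+\frac1{MnF^2}}\quad\Longrightarrow\quad\Pro(\textup{reject})\ge1-\beta .
\]
\item[(c)] Along every sequence with $\min(M,n)F\to\infty$ that satisfies $(B)$,
\[
\Pro(\textup{reject})\ge\Phi(\delta/\sigma-z)-o(1).
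\]
If, in addition, $F$ is bounded away from zero, then $\Pro(\textup{reject})=\Phi(\delta/\sigma-z)+o(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a).} Condition on $\hat p$. This fixes $\gamma$ and the function $T_{q_0}$. Let $n<\infty$ and $q=q_0$. Different artificial alleles are built from disjoint sets of independent variables, and those at marker $m$ have law $(\pi_{im}(q_0))_i$. Thus each pool consists of $n+2$ i.i.d.\ alleles, and the pools are independent. Given the allele counts of all pools, $X$ therefore has exactly the law $\Pro^*_{q_0}$. For $n=\infty$, $X$ has this law by definition. In both cases $\Pro(\pv(q_0)\le\alpha-\gamma\mid\hat p)\le\alpha-\gamma$.

If $q_0\in\mathcal H_0$, a rejection implies $q_0\notin\mathcal C$ or $\pv(q_0)\le\alpha-\gamma$. Lemma~\ref{lem:conf}(a) completes the proof.

\smallskip
For the other parts we note that
\begin{equation}\label{eq:CB}
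\Pro(\mathcal C\subset\mathcal B)\to1\qquad\text{if }N\to\infty\text{ and }\liminf\delta\ge0 .
\end{equation}
Indeed, in this case $c=O_\Pro(\log\log N)$ and $\rho\sqrt{MF}\to1$, so \eqref{eq:loc} gives the required radius. This radius tends to zero, and $\liminf q_{0k_0}\ge\eps>1/2$. Hence $k(q)=k_0$ on the whole ball.

\smallskip\noindent
\textbf{Part (b).} It suffices to show that the rejection probability tends to one along every sequence with $\delta/\rho\to\infty$. After passing to a subsequence, either $N$ is bounded or $N\to\infty$.

If $N$ is bounded, then $c=O_\Pro(1)$ by Lemma~\ref{lem:conf}(b). By \eqref{eq:loc}, all points of $\mathcal C$ are within $O_\Pro(\rho)$ of $q_0$. All points of $\mathcal H_0$ are at distance at least $\delta$ from $q_0$. So $\mathcal H_0\cap\mathcal C$ is empty with probability tending to one.

If $N\to\infty$, use \eqref{eq:CB} and Lemma~\ref{lem:pv}(a) with $t=\delta\sqrt{MF}\ge\delta/\rho$. The $p$-values on $\mathcal H_0\cap\mathcal C$ are then uniformly $o_\Pro(1)$, while $\alpha-\gamma\ge\alpha/2$.

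\smallskip\noindent
\textbf{Part (c).} We may assume that $\delta/\sigma\to t\in[-\infty,\infty]$. Note that $\sigma\to0$, and that $\gamma\to0$ and $c\to\infty$ in probability. The lower bound is trivial for $t=-\infty$. Otherwise \eqref{eq:CB} applies, and Lemma~\ref{lem:pv}(b) gives
\[
\pv(q)\le\Phi(-Z_0-\delta/\sigma)+o_\Pro(1)\qquad\text{uniformly on }\mathcal H_0\cap\mathcal C .
\]
Hence $\liminf\Pro(\text{reject})\ge\Phi(t-z)$.

For the upper bound, let $F$ be bounded away from zero. We may assume $t<\infty$. Fix $r>0$, and let $q^\circ$ be the point on the line through $q_0$ and $e_{k_0}$ with $q^\circ_{k_0}=\min(\eps,q_{0k_0}+r\sigma)$. Then $\|q^\circ-q_0\|=O(M^{-1/2})$, and eventually $q^\circ\in\mathcal H_0\cap\mathcal B$. By the definition of $\hat G$,
\[
\big\|(\hat G^+)^{1/2}\big(S(q^\circ)-S(q_0)\big)\big\|^2\le4\sum\langle q_0-q^\circ,\tilde p_{im}\rangle^2\le4KM\|q_0-q^\circ\|^2=O(1).
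\]
So $\Pro(q^\circ\in\mathcal C)\to1$ by Lemma~\ref{lem:conf}(a). On this event a rejection requires $\pv(q^\circ)\le\alpha$. Lemma~\ref{lem:pv}(b) gives $\limsup\Pro(\text{reject})\le\Phi(\max(t,-r)-z)$. Now let $r\to\infty$.
\end{proof}

\begin{remark}[Fixed admixture vectors]
Assume $(A2)$--$(A4)$ and fix any $q_0$ in the closed simplex. By Remark~\ref{rem:ass} and part (c), the rejection probability tends to $0$, $\alpha$ or $1$ according as $\delta<0$, $\delta=0$ or $\delta>0$. These are the limits in Theorem 1 of \citet{dette2026}. Here they hold for known frequencies, and also for estimated frequencies whenever $n\to\infty$.

Consistency does not require $F>0$. Since $c=O(\log\log M)$, the first inequality in \eqref{eq:loc} gives $\|q_0-q\|_G^2=o_\Pro(M)$ uniformly on $\mathcal C$ as $M\to\infty$. For every $n$, the power thus tends to one if $\min_{q\in\mathcal H_0}\|q_0-q\|_G^2/M$ is bounded away from zero. This allows, for example, two secondary populations with identical frequencies.
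\end{remark}

\section{Theoretical Evaluation of the Statistical Test}\label{sec:eval}

\subsection{Optimality}

We first compare Algorithm~\ref{alg} with arbitrary, possibly randomized, tests. A test has level $\alpha$ if it satisfies the inequality of Theorem~\ref{th:main}(a) at the given $M$ and $n$. For $M\ge K$ and $0<f\le1/(16K)$, let $\mathcal P(f)$ be the set of biallelic frequency arrays with entries in $[1/4,3/4]$ and $f\le F\le4f$. These arrays satisfy $(B)$ with $\Lambda=3$. In parts (a) and (c) below, the level is only used on $\mathcal P(f)$.

\begin{theorem}\label{th:lower}\leavevmode
\begin{itemize}
\item[(a)] For each $\eta>0$ there is $c_0=c_0(K,\eps,\eta)>0$ with the following property. For all $M\ge K$, all $n$, all $0<f\le1/(16K)$ and every level $\alpha$ test, there are $p\in\mathcal P(f)$ and $q_0$ with $\delta=c_0\min(1,\rho)$ at which the power is at most $\alpha+\eta$.
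\item[(b)] Assume $(B)$, $\sqrt{MF}\min_kq_{0k}\to\infty$ and $\delta/\sigma\to t\in(0,\infty)$. Then every sequence of level $\alpha$ tests has power at most $\Phi(t-z)+o(1)$, even if $p$ is known.
\item[(c)] For each $A<\infty$ there is $\kappa=\kappa(K,A)<1$ with the following property. Let $f\le1/(16K)$, $Mf\to\infty$, $nf\le A$ and $t>0$. For every sequence of level $\alpha$ tests there are $p\in\mathcal P(f)$ and $q_0$ satisfying the assumptions of (b) at which the power is at most $\Phi(\kappa t-z)+o(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a).} Let $\theta=\sqrt{Kf}\le1/4$. For signs $\zeta_1,\dots,\zeta_M$, define
\[
p_{k1m}=\tfrac12+\theta\zeta_m1\{k\equiv m\bmod K\},\qquad p_{k2m}=1-p_{k1m}.
\]
The number $M_k$ of markers with $m\equiv k$ lies in $[M/(2K),2M/K]$, and $h^TGh=2\theta^2\sum_kM_kh_k^2$. So $p\in\mathcal P(f)$, and $F$ does not depend on the signs.

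Choose the signs independently and uniformly, and let $\bar P_q$ be the resulting law of the data. It is a product over markers. A level $\alpha$ test also has level $\alpha$ under $\bar P_q$ for $q\in\mathcal H_0$, and any upper bound on its power under $\bar P_{q_0}$ holds for at least one choice of signs.

Let $Y_m$ be the reference data at marker $m$, with $Y_m=\zeta_m$ if $n=\infty$. Let $P_\pm$ be its law given $\zeta_m=\pm1$. Then $\sum_y\sqrt{P_+(y)P_-(y)}=(1-4\theta^2)^n$. Thus $\bar\zeta_m=\E[\zeta_m\mid Y_m]$ satisfies $|\bar\zeta_m|\le1$ and
\[
\E\bar\zeta_m^2=\sum_y\frac{(P_+-P_-)^2}{2(P_++P_-)}\le\sum_y\big(\sqrt{P_+}-\sqrt{P_-}\big)^2\le8n\theta^2 .
\]
Let $m\equiv k$. Under $\bar P_q$ and given $Y_m$, the count $X_{1m}$ takes the values $0,1,2$ with probabilities
\[
\tfrac14-\theta q_k\bar\zeta_m+\theta^2q_k^2,\qquad\tfrac12-2\theta^2q_k^2,\qquad\tfrac14+\theta q_k\bar\zeta_m+\theta^2q_k^2,
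\]
all of which are at least $1/16$. Take
\[
q^\dagger=\Big(\eps,\frac{1-\eps}{K-1},\dots,\frac{1-\eps}{K-1}\Big)\in\mathcal H_0,\qquad q_0=q^\dagger+\delta(e_1-e_2),
\]
with $\delta=c_0\min(1,\rho)$ and $c_0\le(1-\eps)/K$. The three probabilities differ between $q^\dagger$ and $q_0$ by at most $\theta\delta(|\bar\zeta_m|+4\theta)$. Bounding the Kullback--Leibler divergence at each marker by the $\chi^2$-divergence gives
\[
\operatorname{KL}(\bar P_{q_0}\|\bar P_{q^\dagger})\le96\,\theta^2\delta^2\sum_m\big(\E\bar\zeta_m^2+16\theta^2\big)\le C_K\delta^2MF\min(1,nF)\le2C_Kc_0^2,
\]
where $C_K$ depends only on $K$. For small $c_0$, Pinsker's inequality proves (a).

\smallskip
For (b) and (c) we use a standard fact. Let $P=\bigotimes_mP_m$ and $Q=\bigotimes_mQ_m$ with $dQ_m/dP_m=1+g_m$, and suppose that
\begin{equation}\label{eq:LAN}
\max_m\sup|g_m|\to0,\qquad\limsup\sum_m\E_Pg_m^2\le t^2 .
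\end{equation}
Then tests of level $\alpha$ under $Q$ have power at most $\Phi(t-z)+o(1)$ under $P$. Indeed, take a subsequence along which the sum tends to $s^2$. By a Taylor expansion and Lindeberg's theorem, $\log(dQ/dP)$ converges under $P$ to $\mathcal N(-s^2/2,s^2)$. Le Cam's third lemma and the Neyman--Pearson lemma give the bound $\Phi(s-z)$.

\smallskip\noindent
\textbf{Part (b).} Put $h=\delta\sigma^{-2}J(q_0)^{-1}a_{k_0}$. Then $h_{k_0}=\delta$ and $h^TJ(q_0)h\to t^2$, so $\|h\|=O((MF)^{-1/2})$. Eventually $q=q_0-h$ lies in $\mathbb S^K$, and then in $\mathcal H_0$ because $q_{k_0}=\eps>1/2$. Let $P$ and $Q$ be the laws of the data under $q_0$ and $q$. By $(B)$, $\max_m\sup|g_m|=O(\|h\|)$. Moreover,
\[
\E_Pg_m^2=2v_m+v_m^2,\qquad v_m=\sum_i\frac{\langle h,p_{im}\rangle^2}{\pi_{im}(q_0)},\qquad\sum_m2v_m=h^TJ(q_0)h .
\]
Hence \eqref{eq:LAN} holds.

\smallskip\noindent
\textbf{Part (c).} Use the arrays of part (a), for which $J(q)$ does not depend on the signs. Let $q_0=q^\dagger+t\sigma(q^\dagger)(e_1-e_2)$. Then $q_0\to q^\dagger$ and $\delta/\sigma(q_0)\to t$. Define $h$, $q$ and $g_m$ as in part (b). The point $q$ does not depend on the signs, and
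\[
\frac{d\bar P_q}{d\bar P_{q_0}}=\prod_m(1+\bar g_m),\qquad\bar g_m=\E[g_m\mid X_m,Y_m],
\]
where expectations are taken under $q_0$ with random signs.

Let $m\equiv k$. Since $v_m\le\frac{16}3\theta^2h_k^2\le1$, we have $\E g_m^2\le16\theta^2h_k^2$. On the event $X_{1m}=2$,
\[
g_m=\Big(\frac{1/2+\theta q_k\zeta_m}{1/2+\theta q_{0k}\zeta_m}\Big)^2-1 .
\]
The values for $\zeta_m=\pm1$ have opposite signs and modulus at least $\theta|h_k|$. The events $\{\zeta_m=\pm1,X_{1m}=2,Y_m=y\}$ have probabilities $\omega_\pm(y)\ge P_\pm(y)/32$. Therefore
\[
\E\Var(g_m\mid X_m,Y_m)\ge4\theta^2h_k^2\sum_y\frac{\omega_+\omega_-}{\omega_++\omega_-}\ge\frac{\theta^2h_k^2}{16}\sum_y\min(P_+,P_-).
\]
By the Cauchy--Schwarz inequality, the last sum is at least $\frac12(1-4\theta^2)^{2n}\ge\frac12e^{-16KA}$. It follows that
\[
\E\bar g_m^2=\E g_m^2-\E\Var(g_m\mid X_m,Y_m)\le\kappa^2\,\E g_m^2,\qquad\kappa^2=1-e^{-16KA}/512 .
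\]
So \eqref{eq:LAN} holds for $\bar P_{q_0}$ and $\bar P_q$ with $\kappa t$ in place of $t$.
\end{proof}

\subsection{Comparison with the constrained parametric bootstrap}

We recall the test of \citet{dette2026}. Let $\Theta$ be as in Remark~\ref{rem:ass}, with $0<\varepsilon_q<(1-\eps)/(K-1)$, and let $\hat q$ maximize the likelihood over $\Theta$. If $d_\infty(\hat q)\le\eps$, bootstrap data are generated under $\hat q$. Otherwise they are generated under the maximizer $\tilde q$ over $\Theta\cap\{d_\infty=\eps\}$. The test rejects if $d_\infty(\hat q)$ exceeds the $(1-\alpha)$-quantile of its bootstrap distribution.

For unknown biallelic frequencies, the authors plug in $(Y_{km}+\frac12)/(2n+1)$, where $Y_{km}$ counts allele $1$ in the reference sample. This was conservative in their simulations. The next result shows that their theorem extends neither to the boundary nor to general database sizes.

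\begin{theorem}\label{th:boot}
Let $I=2$.
\begin{itemize}
\item[(a)] There are numbers $\alpha_K>\alpha$, $K\ge3$, with $\alpha_K\to1$ as $K\to\infty$, such that the following holds. For each $K\ge3$ there are known frequencies satisfying $(A2)$--$(A4)$ and a boundary point $q_0$ of $\Theta$ with $d_\infty(q_0)=\eps$ and
\[
\liminf_{M\to\infty}\Pro(\textup{the bootstrap rejects})\ge\alpha_K .
\]
The same bound holds along a sequence of null points in the interior of $\Theta$.
\item[(b)] Let $K=2$ and $q_0=(\eps,1-\eps)$. There are frequencies satisfying $(A2)$--$(A4)$ and a constant $b_0>0$ such that, if $n\to\infty$ and $\sqrt M/n\to\lambda\in(0,\infty]$,
\[
\liminf\Pro(\textup{the plug-in bootstrap rejects})\ge\Phi(b_0\lambda-z)>\alpha .
\]
In particular, the type I error tends to one for $\lambda=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a).} Put $d=K-2$ and $b=d^{-1/2}$. Use the coordinates $x=q_1-\eps$ and $y_j=q_{j+1}-\varepsilon_q$ for $j\le d$, and let $q_0$ be their origin. As $q_{0K}>\varepsilon_q$, the set $\Theta$ is described near $q_0$ by $y\ge0$. Let the markers cycle through $d+1$ types, at which allele $1$ has the probabilities
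\[
\tfrac12+\tfrac18x\qquad\text{and}\qquad\tfrac12+\tfrac18(y_j-bx),\quad j=1,\dots,d .
\]
These are affine functions on $\mathbb S^K$ with values in $[1/4,3/4]$, and together they determine $q$. Their values at the vertices thus define frequencies satisfying $(A2)$--$(A4)$.

Multiply the coordinates by $\{M/(8(d+1))\}^{1/2}$, and consider true parameters whose rescaled coordinates tend to $(0,\beta)$ with $\beta\ge0$. The likelihood is a product of $d+1$ binomial likelihoods. By a Taylor expansion and the central limit theorem, the log-likelihood converges in distribution, locally uniformly and up to an additive constant, to
\[
-\frac12(\xi_0-x)^2-\frac12\sum_{j=1}^d(\beta_j+\xi_j+bx-y_j)^2,
\]
where $\xi_0,\dots,\xi_d$ are independent standard normal variables. By concavity, the rescaled estimators $\hat q$ and $\tilde q$ are tight. They therefore converge jointly to the unique maximizers over $\{y\ge0\}$ and $\{x=0,y\ge0\}$.

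Write $a_\pm=\max(\pm a,0)$ and $\xi=(\xi_1,\dots,\xi_d)$. The second maximizer has $y=(\beta+\xi)_+$. The $x$-coordinate $\hat x$ of the first is the unique solution of $x=\xi_0+b\sum_j(\beta_j+\xi_j+bx)_-$. Its distribution function is
\begin{equation}\label{eq:H}
H_\beta(x)=\E\,\Phi\Big(x-b\sum_{j=1}^d(\beta_j+\xi_j+bx)_-\Big).
\end{equation}
This function is continuous and strictly increasing in $x$ and in each $\beta_j$, and $H_\beta\le\Phi$. Its $(1-\alpha)$-quantile $Q(\beta)$ is thus continuous, at least $z>0$, and smaller than $Q(0)$ for $\beta\ne0$.

The convergence above holds along every sequence of parameters tending to $(0,\beta)$. So the rescaled bootstrap quantiles along such a sequence tend to $Q(\beta)$. Now let the true parameter be $q_0$. The extended continuous mapping theorem and the portmanteau theorem give
\[
\liminf\Pro(\text{the bootstrap rejects})\ge\alpha_K:=\Pro\big(\hat x>Q(\xi_+)\big)>\Pro\big(\hat x>Q(0)\big)=\alpha .
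\]
The inequality is strict because $\xi_+\ne0$ with positive probability and, given $\xi$, the law of $\hat x$ has full support.

To let $K\to\infty$, take an independent copy $\xi_1'$ of $\xi_1$ and put
\[
m_1(s)=\E(\xi_1+s)_-,\qquad m_2(s)=\E\big((\xi_1)_++\xi_1'+s\big)_- .
\]
Both functions are continuous and decreasing, and $m_2<m_1$. For $s$ slightly below the fixed point of $m_1$, we thus have $m_2(s)<s<m_1(s)$. By \eqref{eq:H} and the law of large numbers, $H_0(s\sqrt d)\to0$ and $\E H_{\xi_+}(s\sqrt d)\to1$. Hence $\hat x>s\sqrt d\ge Q(\xi_+)$ with probability tending to one, and $\alpha_K\to1$.

For fixed $M$, the rejection probability is continuous in the true parameter, and $q_0$ is a limit of interior null points. This gives the last assertion of (a).

\smallskip\noindent
\textbf{Part (b).} At every marker, let allele $1$ have frequency $\eta\in(0,1/2)$ in population $1$ and frequency $1/2$ in population $2$. Put
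\[
\Delta=\eta-\tfrac12,\qquad\pi_0=\tfrac12+\eps\Delta,\qquad v=\pi_0(1-\pi_0),\qquad v_1=\eta(1-\eta),\qquad\Gamma=2\Delta^2/v .
\]
If $r_1,r_2$ are the estimated frequencies at marker $m$, the plug-in score at $q_1=t$ is
\[
\psi_m(t)=\frac{(r_1-r_2)(X_{1m}-2\pi)}{\pi(1-\pi)},\qquad\pi=tr_1+(1-t)r_2 .
\]
The $\psi_m$ are i.i.d. For $t$ near $\eps$, they and their first two derivatives are uniformly bounded, because $|r_1-r_2|\min(t,1-t)\le\min(\pi,1-\pi)$. As $n\to\infty$, both $\Var\psi_m(\eps)$ and $-\E\psi_m'(\eps)$ tend to $\Gamma$.

The estimates $r_1,r_2$ are independent. Their biases are $-\Delta/(2n+1)$ and $0$, and their variances are asymptotically $v_1/(2n)$ and $1/(8n)$. Expand the bounded function
\[
\E[\psi_m(\eps)\mid r_1,r_2]=\frac{2(r_1-r_2)(\pi_0-\pi)}{\pi(1-\pi)}
\]
to second order at $(\eta,1/2)$. The remainder has expectation $O(n^{-3/2})$, and we obtain
\[
n\,\E\psi_m(\eps)\to b_1:=\frac{\eps\Delta^2-\eps v_1+(1-\eps)/4}v+\frac{\Delta(1-2\pi_0)\{\eps^2v_1+(1-\eps)^2/4\}}{v^2}.
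\]
As $\eta\to0$,
\[
vb_1\to\frac14-\frac{\eps(1-\eps)}{2(1+\eps)}>0 .
\]
Fix $\eta>0$ with $b_1>0$, and let $b_0=b_1/\sqrt\Gamma$.

Except on an event of vanishing probability, the plug-in log-likelihood is strictly concave. Then, for $t$ near $\eps$, we have $\hat q_1>t$ exactly if $\sum_m\psi_m(t)>0$. Taking $t=\eps+x/\sqrt M$ and applying Lindeberg's theorem gives
\[
\Pro\big(\sqrt M(\hat q_1-\eps)>x\big)\to\Phi\big(b_0\lambda-x\sqrt\Gamma\big).
\]
On $\{\hat q_1>\eps\}$, concavity also gives $\tilde q=q_0$. For bootstrap data generated from $q_0$ and the estimated frequencies, the scores at $\eps$ are conditionally centred. Their average conditional variance tends to $\Gamma$ in probability, and their average derivative tends to $-\Gamma$. The same argument thus shows that the bootstrap quantile is $\eps+(z/\sqrt\Gamma+o_\Pro(1))/\sqrt M$. Since $z>0$, the claim follows.
\end{proof}

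In both examples, $(B)$ holds and $N\to\infty$. Algorithm~\ref{alg} therefore keeps its level there for every $M$ and has the power given in Theorem~\ref{th:main}(c).

\section{Discussion}\label{sec:disc}

Within the Admixture Model, the probability of falsely declaring predominant ancestry can be controlled without regularity conditions and without knowing the allele frequencies. The cost of a finite database is governed by $nF$. In the worst case, the number of markers needed for a given power grows by a factor of order $1+1/(nF)$. When $MF\to\infty$, the loss of local power can be removed exactly if $nF\to\infty$. In contrast, the plug-in bootstrap can require $n/\sqrt M\to\infty$ merely to keep its level.

Some questions remain open. For bounded $nF$, we have determined the optimal order of the detectable excess but not the optimal constant. Within distance $O((MF)^{-1/2})$ of a face of the simplex, Theorem~\ref{th:main} applies, but the bound of Theorem~\ref{th:lower}(b) does not. Other tests may gain power at particular points there; see \citet{shedden2026} for this phenomenon. We have not optimized $L$ and $c$ for small marker sets, and we have not studied the test numerically. Finally, resampling marker by marker relies on independence, so linkage models \citep{falush2003} would need a different calibration.

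\begin{thebibliography}{99}

\bibitem[Anderson and Rubin(1949)]{anderson1949}
Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics} 20, 46--63.

\bibitem[Andrews(2000)]{andrews2000}
Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} 68, 399--405.

\bibitem[Berger and Boos(1994)]{berger1994}
Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89, 1012--1016.

\bibitem[Dette et~al.(2026)]{dette2026}
Dette, H., Heinzel, C. S., Lange, Z. K. and Pfaffelhuber, P. (2026). Testing for single-population ancestry in the Admixture Model. arXiv:2606.01990.

\bibitem[Dufour and Jasiak(2001)]{dufour2001}
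Dufour, J.-M. and Jasiak, J. (2001). Finite sample limited information inference methods for structural equations and models with generated regressors. \emph{International Economic Review} 42, 815--843.

\bibitem[Falush et~al.(2003)]{falush2003}
Falush, D., Stephens, M. and Pritchard, J. K. (2003). Inference of population structure using multilocus genotype data: linked loci and correlated allele frequencies. \emph{Genetics} 164, 1567--1587.

\bibitem[Gerber et~al.(2023)]{gerber2023}
Gerber, P. R., Jiang, T., Polyanskiy, Y. and Sun, R. (2023). Kernel-based tests for likelihood-free hypothesis testing. arXiv:2308.09043.

\bibitem[Heinzel(2025)]{heinzel2025}
Heinzel, C. S. (2025). Consistency and central limit results for the maximum likelihood estimator in the Admixture Model. arXiv:2507.19564.

\bibitem[Hemerik and Goeman(2018)]{hemerik2018}
Hemerik, J. and Goeman, J. (2018). Exact testing with random permutations. \emph{TEST} 27, 811--825.

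\bibitem[Ketz(2018)]{ketz2018}
Ketz, P. (2018). Subvector inference when the true parameter vector may be near or at the boundary. \emph{Journal of Econometrics} 207, 285--306.

\bibitem[Neyman(1959)]{neyman1959}
Neyman, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In \emph{Probability and Statistics: The Harald Cram\'er Volume}, 213--234. Wiley.

\bibitem[Neyman and Scott(1948)]{neyman1948}
Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.

\bibitem[Paetkau et~al.(2004)]{paetkau2004}
Paetkau, D., Slade, R., Burden, M. and Estoup, A. (2004). Genetic assignment methods for the direct, real-time estimation of migration rate: a simulation-based exploration of accuracy and power. \emph{Molecular Ecology} 13, 55--65.

\bibitem[Pfaffelhuber and Rohde(2022)]{pfaffelhuber2022}
Pfaffelhuber, P. and Rohde, A. (2022). A central limit theorem concerning uncertainty in estimates of individual admixture. \emph{Theoretical Population Biology} 148, 28--39.

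\bibitem[Pritchard et~al.(2000)]{pritchard2000}
Pritchard, J. K., Stephens, M. and Donnelly, P. (2000). Inference of population structure using multilocus genotype data. \emph{Genetics} 155, 945--959.

\bibitem[Shedden and Ekvall(2026)]{shedden2026}
Shedden, M. and Ekvall, K. O. (2026). Near-boundary asymptotics for profile score statistics. arXiv:2610.33912.

\bibitem[van~der Vaart and Wellner(1996)]{vdvw}
van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
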